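# Deciding whether the chase can be made to terminate with guarded TGDs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the following problem: given a set of tuple-generating dependencies (TGDs), does every database have *some* finite restricted chase sequence? Decidability was known for linear TGDs with a single head atom, and was left open for guarded TGDs. We show that the problem is 2EXPTIME-complete for guarded and for frontier-guarded TGDs with arbitrary heads. We obtain the same bound for the problem of whether every database has a finite universal model, that is, for termination of the core chase.

The proof adapts the saturation and type-based linearization that Amarilli and Benedikt [AB26] developed for query answering. Adding derived rules can change whether the chase terminates, so we apply these ideas to chase sequences instead of rules. We also show that core chase termination is in EXPTIME for single-headed guarded TGDs with a side signature of bounded arity, and that both problems are undecidable for weakly guarded TGDs.

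## 1. Introduction

The *chase* takes a database $D$ and a set $\Sigma$ of *tuple-generating dependencies* (TGDs), and adds facts to $D$ until $\Sigma$ holds. When it stops, the result is a finite *universal model*, which can be stored and used for query answering and data exchange [FKMP05, DNR08]. The *restricted chase* fires a TGD only where it is violated. It is sensitive to the order of firings: on the same input, one order may stop while another runs forever.

A system is free to choose this order, so one wants to know whether a good order always exists. We call $\Sigma$ *sometimes terminating* if every database has a finite restricted chase sequence ending in a model. We write ST for the problem of recognizing such sets. A weaker requirement is that every database has a finite universal model. Then $\Sigma$ is called a *finite expansion set* [BM02], and we write FES for the recognition problem.

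Both problems are undecidable for arbitrary TGDs [BLMS11, GO18]. Leclère, Mugnier, Thomazo, and Ulliana [LMTU19] showed that ST is decidable when every body and every head is a single atom. They left open the case of larger heads, and that of the guarded family. The question for guarded TGDs is raised again by Gogacz, Marcinkowski, and Pieris [GMP20].

We answer it for the larger class of *frontier-guarded* TGDs, in which one body atom contains all the variables shared with the head.

**Result 1.** *ST is 2EXPTIME-complete for frontier-guarded TGDs, and hardness holds already for single-headed guarded TGDs. It is in EXPTIME if the arity and the number of variables per TGD are bounded by a constant.*

**Result 2.** *The same statements hold for FES.*

For FES we can go further with the notion of *side signature* from [AB26], which restricts the relations that may appear next to the guard in a body.

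**Result 3.** *FES is in EXPTIME for single-headed guarded TGDs that obey a side signature of bounded arity, with guards of arbitrary arity.*

The three EXPTIME bounds are tight once the constants are large enough. Our last result shows that decidability fails for the other standard extension of guardedness.

**Result 4.** *ST and FES are undecidable for weakly guarded sets of single-headed TGDs.*

**From linearization to termination.** The difficulty with guarded TGDs is that information travels both up and down the chase tree. Amarilli and Benedikt [AB26], refining the linearization of [GMP14], remove this difficulty by *saturation*. They compute in advance everything that a subtree can contribute to the few elements that it shares with its parent. Once these facts are present, subtrees no longer interact, and each is described by one of finitely many *types*.

Their construction adds derived TGDs, and this can turn a set that is not sometimes terminating into one that is (Example 2.3). We therefore keep the TGDs unchanged and let the chase itself reach a saturated instance. The subtrees do interact until that point, so we describe each of them by the *sequence* of types seen on its shared elements. We call this sequence a *trace*. Subtrees with the same trace can be exchanged.

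It follows that $\Sigma$ is sometimes terminating exactly when each trace that ends in a saturated type, and is produced by some subtree, is also produced by a subtree with no violation left. We compute both sets of traces by a saturation procedure.

**Paper structure.** Section 2 gives preliminaries. Section 3 compares our results with earlier work and states the main technical theorem. Sections 4 and 5 develop two tools. Section 6 outlines the proof of the theorem, which occupies Sections 7–9. Section 10 treats side signatures, Section 11 gives the lower bounds, and Section 12 concludes.

## 2. Preliminaries

**Data and queries.** Signatures are finite, and relations have positive arity. An *instance* $I$ is a set of facts, and $\mathrm{dom}(I)$ is the set of elements occurring in them. A *database* is a finite instance. Queries are Boolean conjunctive queries that may mention elements. A fact, tuple, or query is *over* $X$ if all the elements that it mentions are in $X$. A homomorphism *fixes* $X$ if it is the identity on the elements of $X$ in its domain.

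**Dependencies.** A TGD $\sigma$ has the form $\beta(\bar x,\bar y)\to\exists\bar z\,\eta(\bar x,\bar z)$. The *body* $\beta$ and the *head* $\eta$ are nonempty conjunctions of atoms without constants. Their common variables $\bar x$ form the *frontier*. The TGD is *full* if $\bar z$ is empty, *single-headed* if $\eta$ is one atom, and *linear* if $\beta$ is one atom. It is *guarded* if some body atom, called a *guard*, contains $\bar x\bar y$. It is *frontier-guarded* if some body atom contains $\bar x$.

Following [AB26], a set of guarded TGDs *obeys side signature* $\mathcal S'$ if each body has a guard such that all its other atoms use relations of $\mathcal S'$. Facts on these relations are *side facts*.

For a tuple $\bar a$ of elements, we write
$$\mathrm{body}_\sigma(\bar a)=\exists\bar y\,\beta(\bar a,\bar y),\qquad \mathrm{head}_\sigma(\bar a)=\exists\bar z\,\eta(\bar a,\bar z).$$
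An instance *satisfies $\Sigma$ on $X$* if it satisfies $\mathrm{body}_\sigma(\bar a)\to\mathrm{head}_\sigma(\bar a)$ for all $\sigma\in\Sigma$ and all $\bar a$ over $X$. We use frontier-guardedness only through the following property:

**(G)** If $I\models\mathrm{body}_\sigma(\bar a)$, then some fact of $I$ contains all the elements of $\bar a$.

**The chase.** If $I\models\mathrm{body}_\sigma(\bar a)$, we can *fire* $\sigma$ on the *frontier tuple* $\bar a$. This adds the facts $\eta(\bar a,\bar n)$, where $\bar n$ consists of distinct fresh elements called *nulls*. These facts are the *contribution* of the firing, even if some were already present. The firing is *active* if $I\not\models\mathrm{head}_\sigma(\bar a)$.

A *universal model* for $D$ and $\Sigma$ is a model of $\Sigma$ that contains $D$ and maps to every such model by a homomorphism fixing $\mathrm{dom}(D)$. We use two standard facts [FKMP05, DNR08].

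**(C1)** If $J$ is obtained from $I$ by a finite or infinite sequence of firings of $\Sigma$, then every homomorphism from $I$ to a model of $\Sigma$ extends to $J$.

**(C2)** From every database there is a finite or infinite sequence of active firings whose result is a universal model.

**Lemma 2.1.** *Let $U$ be a universal model for $D$ and $\Sigma$, and suppose that a finite one also exists. Then $U$ has an endomorphism $r$ with finite image $W\supseteq\mathrm{dom}(D)$ such that $r$ fixes $W$. The facts of $U$ over $W$ form a model of $\Sigma$.*

*Proof.* Mapping $U$ to the finite model and back gives an endomorphism $e$ that fixes $\mathrm{dom}(D)$ and has a finite image $S$. Some power $e^m$ with $m\ge1$ is idempotent on $S$, so $r=e^{2m}$ is idempotent on $U$. If $\bar a$ is over its image $W$, then $r$ sends any match of $\mathrm{head}_\sigma(\bar a)$ to a match within $W$. ∎

**Definition 2.2.** A finite set $\Sigma$ of TGDs is *sometimes terminating* if, from every database, some finite sequence of active firings leads to a model of $\Sigma$. It is a *finite expansion set* if every database has a finite universal model.

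The first class is also written $\mathrm{CT}^{\mathrm{res}}_{\forall\exists}$. By (C1), it is contained in the second. The second consists of the sets for which the core chase terminates on all databases [DNR08].

**Example 2.3.** The TGDs $R(x,y)\to\exists z\,R(y,z)$ and $R(x,y)\to R(y,y)$ have infinite fair restricted chase sequences [LMTU19]. They are sometimes terminating, because it suffices to fire the second one.

Now consider
$$T(x,y)\to\exists z\,S(x,y,z),\qquad S(x,y,z)\to T(y,z),\qquad S(x,y,z)\to S(x,y,y).$$
These entail $T(x,y)\to S(x,y,y)$. If we add this derived TGD, firing the full TGDs alone produces a model. Hence the three TGDs form a finite expansion set.

However, they are not sometimes terminating. Suppose that a finite sequence from $\{T(a,b)\}$ ends in a model. Let $e$ be its last null, or $b$ if it creates none. The model contains a fact $T(d,e)$, and so a fact $S(d,e,\cdot)$. The first such $S$-fact comes from the first TGD, which creates a null after $e$, a contradiction.

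## 3. Result statements

**Earlier results.** Termination of the oblivious and semi-oblivious chase on all databases is 2EXPTIME-complete for guarded and weakly guarded TGDs [CGP15]. For the restricted chase, most work asks whether *every* fair sequence is finite. This was shown decidable for single-headed guarded TGDs [GMP20] and for multi-headed linear TGDs [GLMO25]. As Example 2.3 shows, it is a different property from ours.

For ST, the only earlier decidability result that we know in the guarded family is that of [LMTU19], for single-headed linear TGDs.

For FES, Hernich [Her12] showed how to decide whether a given database has a finite universal model under guarded TGDs. Decidability for all databases is credited to the same work (see [LMTU19, LM26]). What is new in Results 2 and 3 is the exact complexity, and decidability for frontier-guarded TGDs.

The usual translation to single-headed TGDs preserves neither property [LMTU19], so we handle arbitrary heads directly. Table 1 summarizes our bounds.

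| Class of TGDs | ST | FES |
|---|---|---|
| Weakly guarded | undecidable | undecidable |
| Guarded or frontier-guarded | 2EXPTIME-complete | 2EXPTIME-complete |
| The same, with bounded arity and number of variables | EXPTIME-complete | EXPTIME-complete |
| Single-headed guarded, bounded side signature arity | EXPTIME-hard, in 2EXPTIME | EXPTIME-complete |

*Table 1. The bounds proved in this paper.*

**Programs.** We treat ST and FES as two cases of one problem.

**Definition 3.1.** A *program* is a triple $(\Sigma_r,\Sigma_f,\Gamma)$ of finite sets of frontier-guarded TGDs, called *restricted*, *free*, and *goal* TGDs. A firing is *legal* if its TGD is in $\Sigma_f$, or if its TGD is in $\Sigma_r$ and it is active. The program is *total* if, from every database, some finite sequence of legal firings leads to a model of $\Gamma$.

**Theorem 3.2.** *Consider a program of size $n$ in which every relation has arity at most $k$ and every TGD has at most $k$ variables. Let $N=2n(k+1)^k$. We can decide whether the program is total in time $2^{N^{O(1)}}$.*

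This bound is doubly exponential in general, and singly exponential for fixed $k$.

**Proving the upper bounds of Result 1 from Theorem 3.2.** By definition, $\Sigma$ is sometimes terminating iff $(\Sigma,\emptyset,\Sigma)$ is total. ∎

**Proving the upper bounds of Result 2 from Theorem 3.2.** Add a primed copy $R'$ of each relation $R$, and extend priming to instances and TGDs. Let $\Sigma_f$ consist of $\Sigma$ and all TGDs $R(\bar x)\to R'(\bar x)$ and $R'(\bar x)\to R(\bar x)$. We claim that $\Sigma$ is a finite expansion set iff $(\emptyset,\Sigma_f,\Sigma')$ is total.

Suppose that the program is total, and let $D$ be a database. From $D'$ we reach an instance whose primed part $M'$ satisfies $\Sigma'$. So $M$ is a finite model of $\Sigma$ containing $D$. If $M_0\supseteq D$ is any model of $\Sigma$, then $M_0\cup M_0'$ satisfies $\Sigma_f$. By (C1), $M$ maps to $M_0$ fixing $\mathrm{dom}(D)$. Thus $M$ is universal.

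Conversely, suppose that $\Sigma$ is a finite expansion set. Take a database over the doubled signature, with primed part $D'$. Let $U$ be given by (C2) for $D$ and $\Sigma$, with nulls outside that database. By Lemma 2.1 there is a finite model $M$ with $D\subseteq M\subseteq U$. Using free firings, we copy $D'$ to $D$, perform enough of the firings that build $U$ to obtain all of $M$, and copy $M$ to $M'$. The primed part is then exactly $M'$, which satisfies $\Sigma'$. ∎

**Roadmap.** In Sections 4–9 we fix a program, let $n,k,N$ be as in Theorem 3.2, and write $\Sigma=\Sigma_r\cup\Sigma_f$. A set of elements is *small* if it has at most $k$ elements.

## 4. Types of an interface

Bodies and heads may match across the boundary of a subtree. We therefore record partial matches as well as facts, as is usual in query answering (see, e.g., [TBMR12]).

**Definition 4.1.** A *pattern* is either a fact or a query obtained as follows. Take a body or head $C$ of a TGD of the program, and a nonempty set $V$ of its variables. Keep the atoms of $C$ that contain a variable of $V$, substitute elements for their other variables, and quantify $V$ existentially.

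For a finite set $X$, the *type* $\mathrm{tp}_X(I)$ is the set of patterns over $X$ that hold in $I$.

There are at most $N$ patterns over a small set. For $\bar a$ over $X$, both $\mathrm{body}_\sigma(\bar a)$ and $\mathrm{head}_\sigma(\bar a)$ are conjunctions of patterns over $X$. Hence $\mathrm{tp}_X(I)$ determines which firings on tuples over $X$ are legal. It also determines whether $I$ satisfies $\Sigma$, or $\Gamma$, on $X$. When it does, we say that the type *respects* that set of TGDs.

For a set $\theta$ of patterns over $X$, the *canonical instance* $\mathrm{can}(\theta)$ contains one copy of the atoms of each pattern of $\theta$, with fresh elements in place of the variables. Different copies use different fresh elements. We have $\theta\subseteq\mathrm{tp}_X(I)$ iff $\mathrm{can}(\theta)$ maps to $I$ fixing $X$. In particular, $\theta$ is the type of some instance iff $\mathrm{tp}_X(\mathrm{can}(\theta))=\theta$.

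The next lemma says that one side of an interface sees the other side only through the type of the interface.

**Lemma 4.2.** *Let $X\subseteq Y$ be finite sets, and let $I,J$ be instances with $\mathrm{dom}(I)\subseteq Y$ and $\mathrm{dom}(J)\cap Y\subseteq X$. If $\mathrm{tp}_X(J)\subseteq\theta\subseteq\mathrm{tp}_X(I\cup J)$, then*
$$\mathrm{tp}_Y(I\cup J)=\mathrm{tp}_Y(I\cup\mathrm{can}(\theta)),$$
*where the fresh elements of $\mathrm{can}(\theta)$ are chosen outside $Y$.*

*Proof.* The instance $\mathrm{can}(\theta)$ maps to $I\cup J$ fixing $X$. So $I\cup\mathrm{can}(\theta)$ maps to $I\cup J$ fixing $Y$, which gives the inclusion from right to left.

Conversely, let $h$ be a match in $I\cup J$ of a pattern $p$ over $Y$. Let $V'$ be the set of variables that $h$ sends outside $Y$. The atoms containing a variable of $V'$ are sent to $J$, so their other terms are sent to $X$. If $V'$ is nonempty, substitute $h$ for the variables outside $V'$ in these atoms. This gives a pattern over $X$ that holds in $J$, and hence in $\mathrm{can}(\theta)$.

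Every remaining atom is sent to a fact over $Y$. This fact is either in $I$, or is a fact of $J$ over $X$ and thus belongs to $\mathrm{can}(\theta)$. Changing $h$ on $V'$ alone therefore gives a match of $p$ in $I\cup\mathrm{can}(\theta)$. ∎

## 5. Replacing pieces of a chase sequence

We allow sequences to receive facts from outside, so that a part of a chase sequence can be studied separately.

**Definition 5.1.** A *run* consists of a finite set of *initial elements*, an *initial database* over them, and a finite sequence of *steps*. Each step adds its contribution to the current instance. A step is either an *input*, which contributes an arbitrary finite set of facts, or a legal firing whose nulls are not initial elements.

Let $X$ be a small set of initial elements. A set $P$ of steps is a *piece with interface $X$* if every element outside $X$ in a contribution of $P$ is non-initial and occurs in no contribution of a step outside $P$. These elements are *private* to $P$. We write $E(P)$ for $X$ together with the private elements.

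The piece is *pure* if all its steps are firings. It is *finished* if the final instance of the run satisfies $\Gamma$ on $E(P)$.

**Definition 5.2.** A *trace* over a small set $X$ is a sequence $\theta_0\subsetneq\dots\subsetneq\theta_m$ of types over $X$ in which some of $\theta_1,\dots,\theta_m$ are *marked*.

For a piece $P$ with interface $X$, call a step of the run an *event* if it changes the type of the current instance over $X$. The *trace of $P$* lists the type of the initial database, followed by the type after each event. A type is marked when its event belongs to $P$.

Note that these are types of the whole current instance, and that $m\le N$.

**Lemma 5.3 (Replacement).** *Let $P$ and $P'$ be pieces of runs $\rho$ and $\rho'$, with the same interface $X$ and the same trace. Rename elements so that the runs share only $X$. Let $Y$ be the set of elements of $\rho$ that are not private to $P$. Then the steps of $\rho\setminus P$ and of $P'$ can be interleaved into a run $\rho[P\leftarrow P']$, with the initial elements and database of $\rho$, such that:*

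*(a) The type over $Y$ takes the same successive values in $\rho$ and in $\rho[P\leftarrow P']$. Each change is caused either by the same step of $\rho\setminus P$ in both runs, or by a step of $P$ in the first and a step of $P'$ in the second.*

*(b) The final type over $E(P')$ is the same in $\rho'$ and in $\rho[P\leftarrow P']$.*

*In particular, $P'$ is a piece of the new run, and so is every piece of $\rho$ disjoint from $P$. Each of them keeps its trace, and is finished iff it was finished before.*

*Proof.* Let $\theta_0,\dots,\theta_m$ be the trace. In either run, *phase $j$* consists of the non-events preceded by exactly $j$ events. For $j=0,\dots,m$ we perform, in this order:

1. the steps of $\rho\setminus P$ in phase $j$;
2. the steps of $P'$ in phase $j$;
3. if $j<m$, event $j+1$, taken from $\rho'$ if $\theta_{j+1}$ is marked and from $\rho$ otherwise.

This preserves the order within $\rho\setminus P$ and within $P'$.

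At a given moment, let $O$ be the union of the initial database and the contributions taken from $\rho$. Let $I'$ be the union of those taken from $\rho'$, and let $j$ be the number of events performed. We show by induction that all firings so far are legal and that $\mathrm{tp}_X(O\cup I')=\theta_j$. This holds initially.

Suppose that the next step $s$ comes from $\rho$ and contributes $C$. Just before $s$, the instance of $\rho$ is $O\cup I$, where $I$ was contributed by $P$, and its type over $X$ is $\theta_j$. Both $I$ and $I'$ meet $Y$ only in $X$. For $K=O$ and for $K=O\cup C$, Lemma 4.2 gives
$$\mathrm{tp}_Y(K\cup I)=\mathrm{tp}_Y(K\cup\mathrm{can}(\theta_j))=\mathrm{tp}_Y(K\cup I').$$
So the types over $Y$ before and after $s$ are as in $\rho$, and the invariant on $X$ is maintained. If $s$ is a firing, its frontier tuple is over $Y$, so it is still legal. Its nulls are still fresh, because they are outside $X$ and hence do not occur in $\rho'$.

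If the next step comes from $\rho'$, the same argument applies with the roles of $O$ and $I'$ exchanged and with $E(P')$ in place of $Y$.

In both $\rho$ and the new run, the type over $Y$ is always $\mathrm{tp}_Y(O\cup\mathrm{can}(\theta_j))$. The pair $(O,j)$ changes only at steps of $\rho\setminus P$ and at marked events, and these come in the same order in both runs. This proves (a). In both $\rho'$ and the new run, the final type over $E(P')$ is that of $I'\cup\mathrm{can}(\theta_m)$, which proves (b).

For the last claim, a piece $Q$ disjoint from $P$ has $E(Q)\subseteq Y$, and its private elements do not occur in $\rho'$. ∎

The *canonical run* of a trace $\theta_0,\dots,\theta_m$ over $X$ has initial database $\mathrm{can}(\theta_0)$, initial elements $X\cup\mathrm{dom}(\mathrm{can}(\theta_0))$, and inputs $\mathrm{can}(\theta_1),\dots,\mathrm{can}(\theta_m)$. After $j$ inputs its instance is homomorphically equivalent to $\mathrm{can}(\theta_j)$, fixing $X$. So the inputs for the marked types form a piece with the given trace.

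Lemma 5.3 now gives two operations on a piece $P$. To *abstract* $P$, we replace it in its own run by the marked inputs of the canonical run of its trace. To *isolate* $P$, we substitute it for these inputs in the canonical run.

## 6. Proof overview of Theorem 3.2

The proof uses three notions.

**Definition 6.1.** A trace is *realizable* if it is the trace of a pure piece of some run. It is *finishable* if this piece can be chosen to be finished. A type over $X$ is *saturated* if it equals $\mathrm{tp}_X(M)$ for some model $M$ of $\Sigma$, finite or infinite.

Saturated types play the role of the fact-saturated instances of [AB26].

In the first stage (Section 7), we show that the program is total iff every realizable trace that ends in a saturated type is finishable. In the second stage (Section 8), we compute the realizable and the finishable traces. In the third stage (Section 9), we compute the saturated types.

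TGDs have no constants, so all three notions are invariant under renaming. We consider types and traces up to renaming whenever we count or enumerate them.

## 7. Saturated interfaces and a criterion for termination

We first split a chase sequence along the facts of the database.

**Lemma 7.1.** *The steps of an input-free run with initial database $D$ can be partitioned into pieces $P_F$, for $F\in D$, where $P_F$ has interface $\mathrm{dom}(F)$. For any such partition, the final instance satisfies $\Gamma$ iff all the pieces are finished.*

*Proof.* Consider the firings in order. By (G), the frontier tuple of each firing lies in a fact of the current instance. If this is a fact $F\in D$, put the firing in $P_F$. Otherwise, put it in the same set as a firing that contributed this fact. By induction, the contributions of $P_F$ use only $\mathrm{dom}(F)$ and nulls created by $P_F$. So each $P_F$ is a piece.

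Every fact of the final instance is over some $E(P_F)$. The second claim follows by applying (G) to $\Gamma$. ∎

**Proposition 7.2.** *The program is total iff every realizable trace whose last type is saturated is finishable.*

*Proof.* Assume the condition on traces, and let $D$ be a database. By (C2), some sequence of active firings of $\Sigma$ builds a model $U$ from $D$. These firings are legal. Types are finite sets, so there is a finite prefix $\rho$ after which the type over $\mathrm{dom}(F)$ is $\mathrm{tp}_{\mathrm{dom}(F)}(U)$, for every $F\in D$.

Partition $\rho$ by Lemma 7.1. The trace of each $P_F$ is realizable and ends in a saturated type, so it is finishable. Replace the pieces one at a time by finished pure pieces with the same traces. By Lemma 5.3, each replacement preserves the traces of the other pieces, and those that are finished remain so. We obtain an input-free run from $D$ in which all pieces are finished. By Lemma 7.1, it ends in a model of $\Gamma$.

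Conversely, assume that the program is total. Let $t$ be a realizable trace over $X$ with last type $\theta=\mathrm{tp}_X(M)$, where $M\models\Sigma$. Take a pure piece $P$ with trace $t$ and isolate it. The resulting run ends in a database, so by totality we can extend it by legal firings until $\Gamma$ holds.

We claim that none of the additional firings changes the type over $X$. Indeed, every instance of the extended run maps to $M$ fixing $X$, by induction on the steps. The initial database and the inputs are canonical instances of subsets of $\theta$, with fresh elements outside $X$, so the homomorphism extends to them. It extends along firings by (C1). Hence the type over $X$ never exceeds $\theta$.

We now extend $P$ to a set $P^+$ by going through the additional firings in order. Call an element *inner* if it is private to $P$ or is a null of a firing already added to $P^+$. Add a firing to $P^+$ when its frontier tuple contains an inner element.

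By induction, only contributions of $P^+$ contain inner elements, and they contain only inner elements and elements of $X$. To see this, note that a firing that is not added contributes no inner element. For a firing that is added, (G) places its frontier tuple in a fact with an inner element, and this fact was contributed by $P^+$.

Thus $P^+$ is a pure piece with interface $X$. Its trace is $t$, since there are no new events. It is finished, since the final instance satisfies $\Gamma$. ∎

The same replacement argument bounds the length of terminating sequences.

**Corollary 7.3.** *For every finite set of frontier-guarded TGDs there is a constant $c$ with the following property. If a database $D$ has a finite restricted chase sequence ending in a model, then it has one with at most $c\,|D|$ firings.*

*Proof.* Use the program of Result 1. Partition the sequence by Lemma 7.1, and replace each piece by a smallest finished pure piece with the same trace. There are finitely many traces up to renaming. ∎

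## 8. Computing the traces by saturation

We use a single inference rule. Like the rule (Principal+Transitivity) of [AB26], it combines what happens at a node, one firing that creates a child, and what happens below that child. Here the rule must also record how the steps at the node and below the child are interleaved.

**Definition 8.1.** A *skeleton* over a small set $X$ is a run of the following form.

- Its initial database is $\mathrm{can}(\theta_0)$ for a type $\theta_0$ over $X$. Its initial elements are $X\cup\mathrm{dom}(\mathrm{can}(\theta_0))$.
- It has exactly one firing $f$, whose frontier tuple is over $X$. We write $X'$ for the set of elements in the contribution of $f$. This set is small.
- Every other step is an input of color 0, 1, or 2. Only color 0 may occur before $f$.
- An input of color 0 or 1 is the canonical instance of a type over $X$, and it changes the current type over $X$. The same holds for color 2, with $X'$ in place of $X$.

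The steps after $f$ form a run, the *suffix*, in which the earlier elements and facts are initial. In the suffix, the inputs of color 1 form a piece with interface $X$, and those of color 2 form a piece with interface $X'$. The traces of these two pieces are the *premises* of the skeleton.

In the whole run, $f$ and the inputs of colors 1 and 2 form a piece with interface $X$. Its trace is the *conclusion* of the skeleton.

The *closure* of a set of traces is its least superset that contains the conclusion of a skeleton whenever it contains both premises.

**Proposition 8.2.** *The realizable traces are the closure of the set of traces without marks. The finishable traces are the closure of the set of traces without marks whose last type respects $\Gamma$.*

*Proof.* We prove both statements together.

*Soundness.* A trace without marks is the trace of the empty piece in its canonical run. This piece is finished iff the last type respects $\Gamma$.

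Now take a skeleton whose premises are the traces of pure pieces $P_1$ and $P_2$. In its suffix, replace the inputs of color 1 by $P_1$, and then those of color 2 by $P_2$. Put the steps up to $f$ back in front. In the resulting run, $P=\{f\}\cup P_1\cup P_2$ is a pure piece with interface $X$. By Lemma 5.3(a), its trace is the conclusion of the skeleton.

Suppose that $P_1$ and $P_2$ were finished. They remain so by Lemma 5.3. Let $\bar a$ be a tuple over $E(P)$ on which the body of a goal TGD holds at the end. By (G), it lies in one fact. There are three cases.

- If this fact is initial or comes from an input of color 0, then $\bar a$ is over $X\subseteq E(P_1)$.
- If it comes from $P_1$, then $\bar a$ is over $E(P_1)$.
- If it comes from $f$ or $P_2$, then $\bar a$ is over $E(P_2)$.

In each case the head holds on $\bar a$, so $P$ is finished.

*Completeness.* We use induction on the number of steps of a pure piece $P$ with interface $X$. If $P$ is empty, its trace has no marks. If it is also finished, the last type respects $\Gamma$.

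Otherwise, isolate $P$. This preserves its number of steps, its trace, and whether it is finished. Give color 0 to the inputs of the resulting run. Each of them changes the type over $X$. The private elements of $P$ are exactly the nulls of its firings, so the first firing $f$ has its frontier tuple over $X$. Define $X'$ from $f$ as above.

Let $P_2$ consist of the later firings whose frontier tuple contains a null of $f$ or of an earlier firing of $P_2$. Let $P_1$ consist of the other later firings. The contributions of $P_1$ use only $X$ and nulls of $P_1$. So the nulls of $f$ and of $P_2$ occur only in contributions of $f$ and $P_2$. By (G), the frontier tuple of each firing of $P_2$ lies in one of these contributions. By induction, $P_2$ uses only $X'$ and nulls of $P_2$.

Thus $P_1$ and $P_2$ are pure pieces of the suffix after $f$, with interfaces $X$ and $X'$. Both are smaller than $P$, and both are finished if $P$ is. By the induction hypothesis, their traces are in the relevant closure.

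Abstract $P_1$ and then $P_2$, and give colors 1 and 2 to the new inputs. By Lemma 5.3, every input changes the type over its interface, so the result is a skeleton. By the same lemma, its premises are the traces of $P_1$ and $P_2$, and its conclusion is the trace of $P$. ∎

**Lemma 8.3.** *Both closures can be computed in time $2^{N^{O(1)}}$.*

*Proof.* There are at most $2^N$ types over a small set, and so $2^{O(N^2)}$ traces. Each input of a skeleton enlarges the type over $X$ or over $X'$, so a skeleton has at most $2N$ inputs. Hence there are $2^{O(N^2)}$ candidate skeletons up to renaming.

Their instances have size polynomial in $N$, and patterns have at most $k\le N$ variables. We can therefore compute types by exhaustive search in time $N^{O(k)}$. This suffices to recognize types and skeletons, and to compute premises and conclusions. We then apply the inference rule until no new trace appears. ∎

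## 9. The final stage: recognizing saturated types

Canonical instances can have exponential size, so invoking the 2EXPTIME bound for query answering would cost one more exponential. We use type elimination [Pra79] instead.

Let $\theta$ be a type over a small set $X$. For $p\in\theta$, let $X_p$ be the set of elements in the copy of $p$ in $\mathrm{can}(\theta)$. This set is small. A type $\theta'$ over $X_p$ *fits* $(\theta,p)$ if $\mathrm{can}(\theta)\cup\mathrm{can}(\theta')$ has type $\theta$ over $X$ and type $\theta'$ over $X_p$.

**Proposition 9.1.** *The saturated types over small sets form the largest family $\mathcal T$, invariant under renaming, such that every $\theta\in\mathcal T$ respects $\Sigma$ and, for every $p\in\theta$, some type in $\mathcal T$ fits $(\theta,p)$.*

*Proof.* Let $\theta=\mathrm{tp}_X(M)$ with $M\models\Sigma$. Clearly $\theta$ respects $\Sigma$. Apply (C2) to $\mathrm{can}(\theta)$, with nulls outside $X$, to obtain a model $U$. By (C1), $U$ maps to $M$ fixing $X$, so $\mathrm{tp}_X(U)=\theta$. For $p\in\theta$, the type $\theta'=\mathrm{tp}_{X_p}(U)$ is saturated. It fits $(\theta,p)$, because $\mathrm{can}(\theta)\cup\mathrm{can}(\theta')$ maps to $U$ fixing $X\cup X_p$. So the saturated types form a family with the stated property.

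Conversely, let $\mathcal T$ have this property, and let $\theta\in\mathcal T$ be a type over $X$. We build a growing instance in which some small sets are *labeled* by types of $\mathcal T$. We start with $\mathrm{can}(\theta)$ and label $X$ by $\theta$.

At each step we choose a set $Z$ with label $\tau$, and a pattern $p\in\tau$ not yet treated for this labeled set. We take $\tau'\in\mathcal T$ fitting $(\tau,p)$, add $\mathrm{can}(\tau')$, and label $Z_p$ by $\tau'$. Here $Z_p$ refers to the copy of $\mathrm{can}(\tau)$ added when $Z$ was labeled. We make the choices so that every pattern of every label is eventually treated.

We claim that the type over each labeled set always equals its label. Consider a step as above, with current instance $K$. Let $C$ be the copy of $p$, and put $J=K\setminus C$ and $I=C\cup\mathrm{can}(\tau')$. As $p$ is untreated, the fresh elements of $C$ occur neither in $J$ nor in any set labeled so far.

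First apply Lemma 4.2 with interface $Z$, type $\tau$, and $Y=Z\cup\mathrm{dom}(I)$. It applies both to $J$ and to $\mathrm{can}(\tau)\setminus C$, and gives
$$\mathrm{tp}_Y(I\cup J)=\mathrm{tp}_Y(\mathrm{can}(\tau)\cup\mathrm{can}(\tau')).$$
So the new instance has type $\tau$ over $Z$ and type $\tau'$ over $Z_p$.

Next let $Y'$ be the union of $\mathrm{dom}(J)$ and the previously labeled sets. Both $J\cup C$ and $J\cup I$ have type $\tau$ over $Z$, and both $C$ and $I$ meet $Y'$ only in $Z$. By Lemma 4.2, the two instances have the same type over $Y'$. This proves the claim.

In the limit $M$, the type over each labeled set is still its label, and this label respects $\Sigma$. Every fact of $M$ is over a labeled set. By (G), $M$ is a model of $\Sigma$, and $\mathrm{tp}_X(M)=\theta$. ∎

*Proof of Theorem 3.2.* Start with all types that respect $\Sigma$. Repeatedly remove a type if one of its patterns has no fitting type left. By Proposition 9.1, this computes the saturated types, and it takes time $2^{N^{O(1)}}$. Compute the realizable and the finishable traces by Proposition 8.2 and Lemma 8.3. Then test the criterion of Proposition 7.2. ∎

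## 10. Finite universal models with a side signature

We now prove Result 3. The order of firings is irrelevant for FES, so we can use types directly, as in the shortcut chase of [AB26]. We also use their complexity bound.

**Theorem 10.1** ([AB26, Result 1]). *Fix $a'$. Given a database, a Boolean conjunctive query, and a set of single-headed guarded TGDs obeying a side signature of arity at most $a'$, entailment of the query is decidable in EXPTIME.*

Elements mentioned in a query can be identified by fresh unary relations, so the theorem covers our queries. In this section, $\Sigma$ is a set of TGDs as in the theorem.

For a database $B$, let $B^+$ be the set of facts over $\mathrm{dom}(B)$ entailed by $B$ and $\Sigma$. A *seed* consists of one fact $F$ and a set of side facts over $\mathrm{dom}(F)$. The side arity is bounded, so seeds have polynomial size, and there are exponentially many up to renaming.

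**Lemma 10.2.** *$\Sigma$ is a finite expansion set iff every seed has a finite universal model.*

*Proof.* One direction is immediate. For the other, let $D$ be a database. For $F\in D^+$, let $B_F$ be the seed formed by $F$ and the side facts of $D^+$ over $\mathrm{dom}(F)$. Take a finite universal model $M_F$ for each $B_F$, with fresh elements outside $\mathrm{dom}(F)$.

The union of the $M_F$ is finite and contains $D$. It maps, fixing $\mathrm{dom}(D)$, to every model containing $D$. It remains to see that it is a model.

Consider a match of a body whose guard is sent to $M_F$. A side fact of the match that comes from another $M_G$ is over $\mathrm{dom}(F)\cap\mathrm{dom}(G)$ and is entailed by $D$. It is therefore in $B_F$. So the whole match lies in $M_F$, where the head holds. ∎

A *child* of a seed $B$ is obtained by firing a non-full TGD in $B^+$ on some tuple $\bar a$. It consists of the contributed fact and the side facts of $B^+$ over $\bar a$.

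For a seed $A$, build a tree whose nodes $v$ carry seeds $B_v$. The root carries $A$. A node $v$ has countably many successors for each child of $B_v$, all with different nulls. These nulls are *born* at the successor. The nodes containing a given element form a connected subtree. Let $U_v$ be the union of the $B_u^+$ over the subtree rooted at $v$, and let $U$ be this union at the root.

**Lemma 10.3.** *Each $U_v$ is a universal model for $B_v$ and $\Sigma$.*

*Proof.* A homomorphism from a seed $B$ to a model of $\Sigma$ is also a homomorphism from $B^+$, and it extends to each child. This gives universality.

It also shows that a side fact over the elements shared by $B$ and a child $B'$ belongs to $B^+$ if it belongs to $(B')^+$. The converse holds by the definition of a child. By connectedness, a side fact of $U_v$ over $\mathrm{dom}(B_u)$ belongs to $B_u^+$, for every $u$ in the subtree. Hence every match of a body lies in a single $B_u^+$. Its head holds in $B_u^+$ or in a child. ∎

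We now decide whether a finite set of elements of $U$ can carry a model. A *task* is a triple $(B,L,q)$, where $B$ is a seed, $L\subseteq\mathrm{dom}(B)$, and $q=\mathrm{head}_\sigma(\bar a)$ is a query over $L$ entailed by $B$ and $\Sigma$. The set $L$ lists the elements that we keep. A *witness* for $q$ is a fact that matches it.

The *solvable* tasks form the least set that contains a task $(B,L,q)$ whenever one of the following holds.

1. $B^+$ contains a witness for $q$ over $L$.
2. There are a child $B'$ of $B$ and a set $L'\subseteq\mathrm{dom}(B')$, with $L'\cap\mathrm{dom}(B)=L\cap\mathrm{dom}(B')$, such that $(B',L',q)$ is a solvable task, and so is every task $(B',L',q')$ in which $q'$ mentions an element outside $\mathrm{dom}(B)$.

**Proposition 10.4.** *A seed $A$ has a finite universal model iff all tasks $(A,\mathrm{dom}(A),q)$ are solvable.*

*Proof.* Suppose that a finite universal model exists. Take $r$ and $W$ from Lemma 2.1 for $U$, and put $L_v=W\cap\mathrm{dom}(B_v)$. We show that $(B_v,L_v,q)$ is a solvable task whenever $q$ is over $L_v$ and has a witness over $W$ in $U_v$. We use induction on the largest distance from $v$ to a descendant where an element of $W$ is born, taken to be 0 if there is none.

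If the witness is over $\mathrm{dom}(B_v)$, it belongs to $B_v^+$, and case 1 applies. Otherwise it contains an element of $W$ born in the subtree of a successor $u$ of $v$. The witness then lies in $U_u$, and $q$ is over $L_u$ by connectedness. By induction, $(B_u,L_u,q)$ is a solvable task.

Now take a task $(B_u,L_u,q')$ that mentions an element born at $u$. It has a witness in $U$, and applying $r$ gives a witness over $W$. This witness still contains the element born at $u$, so it lies in $U_u$, and induction applies again. Thus case 2 holds.

Every task at the root has a witness over $W$, again by applying $r$. This proves the first direction.

Conversely, suppose that all root tasks are solvable. Unfold their finite derivations in the tree, using a separate successor for each use of case 2. This selects a finite subtree containing the root, with a set $L_v$ at each selected node. Let $W$ be the union of these sets. By connectedness and the equality in case 2, we have $W\cap\mathrm{dom}(B_v)=L_v$ at selected nodes.

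Let $M$ consist of the facts of $U$ over $W$. It is finite and $A\subseteq M\subseteq U$, so it suffices to show that $M$ is a model. Suppose that $M\models\mathrm{body}_\sigma(\bar a)$. By (G), some node contains $\bar a$. Let $v$ be the highest one. It is the root, or an element of $\bar a$ is born there.

In both cases $v$ is selected, and all witnesses for $q=\mathrm{head}_\sigma(\bar a)$ in $U$ lie in $U_v$. Such a witness exists because $U$ is a model. So $(B_v,L_v,q)$ is one of the tasks that were solved at $v$. Following its derivation down to case 1 gives a witness over $W$. ∎

*Proof of Result 3.* Up to renaming, there are exponentially many tasks, each with exponentially many choices in case 2. The sets $B^+$, the children, and the tasks are found by exponentially many uses of Theorem 10.1 on inputs of polynomial size. So we can compute the solvable tasks in exponential time. We conclude by Proposition 10.4 and Lemma 10.2. ∎

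## 11. Lower bounds

### 11.1. Hardness for guarded TGDs

We reduce from query answering, as [CGP15] does for the oblivious chase. By [CGK13, Theorem 6.2], deciding whether $D_0,\Sigma_0\models q$ for single-headed guarded TGDs $\Sigma_0$ is 2EXPTIME-hard, and it is EXPTIME-hard for bounded arity. Both bounds hold for a fixed database $D_0$ and a fixed atomic query $q=\exists\bar y\,A(\bar y)$. The relation $\mathrm{Stop}$ below is a simple form of the emergency brake of [KMR19].

Give every relation an additional first position, and add new relations $\mathrm{Init}$, $\mathrm{Edge}$, and $\mathrm{Stop}$. Let $\bar z$ have one variable for each element of $D_0$. The set $\Sigma$ contains:

- the TGDs of $\Sigma_0$, with a new variable $h$ as first argument of every atom;
- $R(h,\bar x)\to\exists\bar z\,\mathrm{Init}(h,\bar z)$, for every relation $R$, including the new ones;
- $\mathrm{Init}(h,\bar z)\to R(h,\bar z_F)$, for every fact $F$ of $D_0$, where $R$ is its relation and $\bar z_F$ lists the variables for its elements;
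- $\mathrm{Init}(h,\bar z)\to\exists x y\,\mathrm{Edge}(h,x,y)$ and $\mathrm{Edge}(h,x,y)\to\exists w\,\mathrm{Edge}(h,y,w)$;
- $A(h,\bar y)\to\mathrm{Stop}(h)$;
- for every non-full TGD above, the full TGD obtained by adding $\mathrm{Stop}(h)$ to its body and replacing all its existential variables by $h$.

These TGDs are guarded and single-headed.

**Lemma 11.1.** *If $D_0,\Sigma_0\models q$, then $\Sigma$ is sometimes terminating. Otherwise, $\Sigma$ is not a finite expansion set.*

*Proof.* Suppose that $q$ is entailed, and let $D$ be a database. Let $H$ be the set of elements in first position in $D$. No firing puts another element in first position.

In any model containing $D$, and for any $c\in H$, the facts with first argument $c$ describe a model of $\Sigma_0$ to which $D_0$ maps. So $\mathrm{Stop}(c)$ holds. By (C2), finitely many active firings derive $\mathrm{Stop}(c)$ for all $c\in H$. We then perform active firings of full TGDs until none is left. The result is finite, and the last group of TGDs ensures that it also satisfies the non-full ones.

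Now suppose that some model $M_0\supseteq D_0$ of $\Sigma_0$ violates $q$. Let $D=\{\mathrm{Init}(c,\bar c)\}$, where $\bar c$ lists $\mathrm{dom}(D_0)$. Prefix every fact of $M_0$ by $c$, and add $D$ and an infinite simple path of facts $\mathrm{Edge}(c,e_i,e_{i+1})$. This is a model of $\Sigma$ with no $\mathrm{Stop}$-fact and no directed $\mathrm{Edge}$-cycle. Every finite model containing $D$ has such a cycle, so none of them is universal. ∎

This proves 2EXPTIME-hardness in Results 1 and 2. If $\Sigma_0$ has bounded arity, then $\Sigma$ has bounded arity and a bounded number of variables per TGD. It also obeys a side signature of bounded arity, namely its whole signature. This gives all the EXPTIME lower bounds of Table 1.

### 11.2. Undecidability for weakly guarded TGDs

We recall the definition from [CGK13]. The *affected* positions form the least set that contains the head positions of existential variables, and the head positions of variables whose body occurrences are all at affected positions. A set of TGDs is *weakly guarded* if each body has an atom containing all the variables that occur in that body only at affected positions.

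*Proof of Result 4.* Containment of constant-free Datalog queries is undecidable [Shm93]. This remains true for Boolean queries, by marking the answer tuple with fresh unary relations. Let $\Pi_1,\Pi_2$ be Boolean Datalog queries with the same extensional relations, disjoint intensional relations, and goals $G_1,G_2$.

In every rule of $\Pi_1$ and $\Pi_2$, give each intensional atom a new variable $t$ as first argument, and add $\mathrm{Live}(t)$ to the body. Let $\Sigma$ consist of these rules and of
$$G_1(t)\to\exists u\,\mathrm{Next}(t,u),\qquad \mathrm{Next}(t,u)\to\mathrm{Live}(u),\qquad G_2(t)\to\mathrm{Next}(t,t).$$
Only the positions of $\mathrm{Live}$ and $\mathrm{Next}$, and the new first positions, can be affected. So in a modified Datalog rule only $t$ needs a guard, and $\mathrm{Live}(t)$ provides it. The three other TGDs are linear. Hence $\Sigma$ is weakly guarded.

Suppose that $\Pi_1$ is contained in $\Pi_2$. From any database, close under the full TGDs, fire the non-full TGD wherever it is active, and close under the full TGDs again. The last closure adds intensional facts only with a new null as first argument. For each new null $u$, these are exactly the facts that $\Pi_1$ and $\Pi_2$ derive from the extensional part of the database, prefixed by $u$. So $G_1(u)$ implies $G_2(u)$, and hence $\mathrm{Next}(u,u)$. The result is a model, and $\Sigma$ is sometimes terminating.

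Suppose instead that an extensional database $D_0$ satisfies $\Pi_1$ but not $\Pi_2$. Let $D=D_0\cup\{\mathrm{Live}(c_0)\}$. Every model containing $D$ has an infinite $\mathrm{Next}$-walk, so every finite one has a directed $\mathrm{Next}$-cycle.

There is also a model without such a cycle. It consists of $D_0$, an infinite simple $\mathrm{Next}$-path $c_0,c_1,\dots$ of $\mathrm{Live}$ elements, and the intensional facts derived from $D_0$, prefixed by each $c_i$. So $\Sigma$ is not a finite expansion set. ∎

## 12. Conclusion

We have shown that one can decide whether a set of frontier-guarded TGDs has a terminating restricted chase sequence on every database, and whether it has a finite universal model on every database. Both problems are 2EXPTIME-complete, like query answering for this class. For weakly guarded TGDs both are undecidable, although query answering and termination of the oblivious chase remain decidable.

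Some bounds for subclasses are not tight. Result 3 places FES in EXPTIME for single-headed linear TGDs, but we have no matching lower bound for that class. We also do not know whether ST is in EXPTIME when only the side signature arity is bounded, since an interface of unbounded size can have exponentially long traces. Finally, we have not considered TGDs with constants, or strategies that must give priority to full TGDs.

## References

[AB26] A. Amarilli and M. Benedikt. Tighter bounds for query answering with guarded TGDs. *LMCS*, 22(2:8), 2026.

[BLMS11] J.-F. Baget, M. Leclère, M.-L. Mugnier, and E. Salvat. On rules with existential variables: Walking the decidability line. *Artificial Intelligence*, 175(9–10), 2011.

[BM02] J.-F. Baget and M.-L. Mugnier. Extensions of simple conceptual graphs: The complexity of rules and constraints. *JAIR*, 16, 2002.

[CGK13] A. Calì, G. Gottlob, and M. Kifer. Taming the infinite chase: Query answering under expressive relational constraints. *JAIR*, 48, 2013.

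[CGP15] M. Calautti, G. Gottlob, and A. Pieris. Chase termination for guarded existential rules. In *PODS*, 2015.

[DNR08] A. Deutsch, A. Nash, and J. Remmel. The chase revisited. In *PODS*, 2008.

[FKMP05] R. Fagin, P. G. Kolaitis, R. J. Miller, and L. Popa. Data exchange: Semantics and query answering. *TCS*, 336(1), 2005.

[GLMO25] L. Gerlach, L. Larroque, J. Marcinkowski, and P. Ostropolski-Nalewaja. About the multi-head linear restricted chase termination. In *KR*, 2025.

[GMP14] G. Gottlob, M. Manna, and A. Pieris. Polynomial combined rewritings for existential rules. In *KR*, 2014.

[GMP20] T. Gogacz, J. Marcinkowski, and A. Pieris. All-instances restricted chase termination. In *PODS*, 2020.

[GO18] G. Grahne and A. Onet. Anatomy of the chase. *Fundamenta Informaticae*, 157(3), 2018.

[Her12] A. Hernich. Computing universal models under guarded TGDs. In *ICDT*, 2012.

[KMR19] M. Krötzsch, M. Marx, and S. Rudolph. The power of the terminating chase. In *ICDT*, 2019.

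[LM26] L. Larroque and Q. Manière. Will my favorite chases terminate if evaluating conjunctive queries does? One does not simply decide this. arXiv:2605.12349, 2026.

[LMTU19] M. Leclère, M.-L. Mugnier, M. Thomazo, and F. Ulliana. A single approach to decide chase termination on linear existential rules. In *ICDT*, 2019.

[Pra79] V. R. Pratt. Models of program logics. In *FOCS*, 1979.

[Shm93] O. Shmueli. Equivalence of Datalog queries is undecidable. *Journal of Logic Programming*, 15(3), 1993.

[TBMR12] M. Thomazo, J.-F. Baget, M.-L. Mugnier, and S. Rudolph. A generic querying algorithm for greedy sets of existential rules. In *KR*, 2012.
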